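# Best Lipschitz maps and closed geodesics in hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurston proved that, for almost every pair of closed hyperbolic surfaces, the best Lipschitz constant is the length ratio of a closed geodesic. We prove the corresponding theorem for quasi-Fuchsian and Schottky 3-manifolds. On an open set of pairs of full measure the maximal length ratio is attained, and every maximally stretched measured lamination is a finite sum of closed geodesics. The same holds for almost every domain when the target is fixed, and for maps to the circle.

## 1. Introduction

A Lipschitz map cannot lengthen a closed curve by more than its Lipschitz constant. For maps homotopic to the identity between closed hyperbolic surfaces, Thurston [Thu] showed that this is the only obstruction. The best Lipschitz constant equals
$$K=\sup_\gamma \frac{\ell'(\gamma)}{\ell(\gamma)},\tag{1.1}$$
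where $\ell$ and $\ell'$ are the lengths in the domain and the target. The supremum is attained at a measured lamination. He also showed that irrational laminations are exceptional: for almost every pair, the supremum is attained at a closed curve [Thu, §10].

Guéritaud and Kassel [Gu-K] extended the first result to all dimensions. For a convex cocompact domain with $K>1$, the number $K$ is the best Lipschitz constant, and it is realized along a geodesic lamination. Daskalopoulos and Uhlenbeck [D-U1, D-U2] studied the measure dual to a best Lipschitz map, for maps to the circle and between surfaces. They identified it with a transverse measure on this lamination. They can prove that it is unique when the lamination consists of closed geodesics.

The purpose of this paper is to prove Thurston's second result in dimension three. His argument uses the finite dimensional space of measured laminations of a surface, which has no counterpart in a 3-manifold.

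Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two, or a free group of finite rank at least two. Let $\mathcal D$ be the corresponding space of quasi-Fuchsian or Schottky representations in $PSL(2,\mathbb C)$. It is a connected complex manifold.

**Theorem 1.1.** *There is an open subset of full measure in $\mathcal D\times\mathcal D$ on which the supremum (1.1) is attained at a closed geodesic. Near each of its points, a fixed finite set of closed geodesics carries all maximizing geodesic currents.*

The target can be fixed in advance.

**Theorem 1.2.** *Let $\ell'$ be either*

*(a) the length function of a convex cocompact representation of $\Gamma$ in some $\mathrm{Isom}(\mathbb H^m)$, or*

*(b) a nonzero homomorphism $\Gamma\to\mathbb R$.*

*The conclusion of Theorem 1.1 holds on an open subset of full measure of $\{z\in\mathcal D:K>1\}$ in case (a), and of $\mathcal D$ in case (b).*

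Thus, where $K>1$, the best Lipschitz constant is typically the maximum of finitely many real analytic functions. Every transverse measure on the maximally stretched lamination is then a finite sum of closed geodesics.

The closest work after Thurston's concerns Fuchsian representations: limit cones [D-G-K], entropy of maximally stretched sets [C-K], and certification of a maximizing curve [B-H-N-V]. Our theorems also confirm, for these families, the prediction of Hunt and Ott [H-O] that optimal orbits are periodic for almost every parameter. For potentials varying in an infinite dimensional space, see [Con, G-S-Z, H-K-L]. There one can perturb along a chosen orbit, which is impossible in $\mathcal D$. Bousch's finite dimensional result [Bou] uses the order of the circle.

Here is a synopsis. We assume that a set of parameters of positive measure has aperiodic maximizers.

- Section 2 contains the background.
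- Section 3 shows that these maximizers have almost linear complexity and are few in number. The count adapts Gusfield's bound for parametric shortest paths [Gus].
- Section 4 shows that all length functions are proportional along them.
- Section 5 shows that certain graphs of words behave like forests, as in [B+]. The use of Green's theorem for this is due to Cohen [Coh], in a different problem.
- Section 6 shows that the maximizer cannot change with the parameter, by an integrality argument at infinity of $\mathcal D$. The rotation of long geodesics then gives a contradiction.

We do not treat other 3-manifolds or domains of higher dimension. We also do not claim that the maximizing geodesic is unique.

## 2. Preliminaries

This section sets up a symbolic coding and the cross ratios that govern cutting and rejoining geodesics. It also gives a chart at infinity in which these cross ratios are power series over $\mathbb Z$. Positive constants $c,C$ may change from line to line. We write $\mathrm{pl}(n)$ for a quantity bounded by a fixed power of $\log n$.

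### 2.1. The extremal problem

Currents are oriented. The length $\ell_z(\mu)$ of a current is pluriharmonic in $z\in\mathcal D$. It is unbounded on the Fuchsian locus, hence nonconstant. Put
$$h_\mu(z)=\ell_z(\mu)/\ell'(\mu),\qquad \Phi=\inf_{\ell'(\mu)>0}h_\mu=1/K .$$
In case (a) we also allow $\Phi=\sup h_\mu$. With either definition we then assume $\Phi<1$. A current attaining $\Phi$ is *extremal*.

**Theorem 2.1.** *For almost every such $z$, the ergodic extremal currents are finitely many closed geodesics.*

We write the proof for the infimum. For the supremum, reverse the signs of $r_z-\Phi r'$ and of $D$ in the inequalities below.

### 2.2. Coding

If $\Gamma$ is free, let it act on the universal cover of a trivalent ribbon graph. If it is a surface group, let it act on the tree dual to a pants decomposition. In both cases, paths of two edges have trivial stabilizer.

Choose finitely many orbits of three-edge paths, called *letters*. Modulo $\Gamma$, the lines made of these letters form a subshift of finite type $(\Sigma,T)$. We discard its wandering part. Each line has two endpoints in $\partial\Gamma$, and distinct lines have distinct pairs of endpoints.

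**Lemma 2.2.** *For almost every $z$, and whenever the conclusion of Theorem 2.1 holds at $z$, there is a choice of $\Sigma$ that carries all extremal currents for all data near $(z,\ell')$.*

*Proof.* For free groups take all letters. For surface groups let $Z$ be the Hausdorff upper limit of the supports of extremal currents, as the data tend to $(z,\ell')$. Apply the Mañé lemma (recalled below) in any Markov coding. It shows that $\ell-\Phi\ell'$ is uniformly bounded on orbit segments in these supports. So every closed geodesic in $Z$ is extremal at $z$.

For the stated $z$, some simple closed curve is extremal in neither orientation. Indeed, in case (b) take a separating curve. In case (a), equality of two length ratios is a proper analytic condition for a suitable pair of simple curves.

Stable laminations of pseudo-Anosov maps with triangular complementary regions are dense in $\mathcal{PML}$. Hence one of them, $\lambda$, is not contained in $Z$, forgetting orientations. Being minimal, it shares no leaf with $Z$. Being maximal, it crosses every leaf of $Z$.

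Take a pants decomposition Hausdorff close to $\lambda$. By compactness, geodesics near $Z$ cross it within bounded time and at angles bounded below. They therefore use finitely many letters. ∎

We work in a small ball $U\subset\mathcal D$ where one $\Sigma$ suffices. For a subshift $Y$, let $\mathcal L_n(Y)$ be its set of words of length $n$. A word is *left* or *right special* if it extends in several ways by one letter on that side.

### 2.3. Cross ratios and subactions

Lengths of closed paths are Birkhoff sums of Hölder functions $r_z$ and $r'$. We take $r_z$ pluriharmonic in $z$. For example, use $-\log$ of the modulus of the derivative, at the forward endpoint, of the transition between Möbius charts normalized by three limit points. The sum $\ell_z(w)$ over a word is defined up to $O(1)$ and is comparable to $|w|$ for long words.

Suppose $x,x'\in\Sigma$ share a block $w$. Lift them so that they share it in the tree. Write their backward endpoints as $a,a'$ and their forward endpoints as $1/b,1/b'$. The number
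$$D=D_z(x,x')=\frac{(a-a')(b-b')}{(1-ab)(1-a'b')}\tag{2.1}$$
is a cross ratio, holomorphic in $z$.

The *splices* of $x,x'$ are obtained by exchanging their futures. Splicing increases the total length by $2\log|1+D|$. If the maximal common block, or *stem*, is a finite word $w$, then
$$\log|D|=-\ell_z(w)+O(1).\tag{2.2}$$
The error is pluriharmonic, so its derivatives are also bounded on compact sets. Splicing changes the total of $r'$ by $O(e^{-\ell'(w)})$ in case (a), and by $0$ in case (b).

The Mañé lemma [Jen] gives Hölder functions $u_z$, with uniformly bounded norms, such that
$$\sigma_z=r_z-\Phi(z)r'+u_z-u_z\circ T\ge0 .$$
Let $\mathcal M_z$ be the closure of the union of the supports of the extremal measures. Then $\sigma_z=0$ on $\mathcal M_z$.

Let $S$ be the sum of $\sigma_z$ over a window reaching $M$ letters beyond a common block $w$ on both sides. Suppose $\sigma_z$ has sum at most $1$ over $w$ in some sequence. Then $\ell'(w)\ge\ell_z(w)/\Phi-C$. So, for some $\theta>0$, the splices $x_1,x_2$ satisfy
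$$S(x_1)+S(x_2)=S(x)+S(x')+2\,\mathrm{Re}\,D+O\big(e^{-(1+\theta)\ell_z(w)}+e^{-cM}\big).\tag{2.3}$$
In particular, any two sequences of $\mathcal M_z$ with a long stem satisfy
$$\mathrm{Re}\,D\ge -C|D|^{1+\theta}.\tag{2.4}$$

### 2.4. A chart at infinity

A *unit* is a holomorphic function on a polydisc, without zeros, with integer Taylor coefficients and constant term $1$. The next lemma is a form of plumbing over $\mathbb Z$; compare [I-N].

**Lemma 2.3.** *There is a closed polydisc $P$ about $0$, and a holomorphic family of representations over $P^*=\{t\in P:\text{all }t_i\neq0\}$, with the following properties.*

1. *Near positive real $t$, the family is a chart of $\mathcal D$.*
2. *The endpoints of the lines of $\Sigma$ continue holomorphically to $P^*$. The estimates for $\ell_t$ and $D$ in §2.3 hold locally uniformly there.*
3. *Each letter has a nonnegative exponent vector $\nu$, extended additively to words. For closed paths $\gamma$ and finite stems $w$,*
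$$e^{-\ell_t(\gamma)}=|t^{\nu(\gamma)}\cdot\mathrm{unit}|,\qquad D=\pm t^{\nu(w)+O(1)}\cdot\mathrm{unit}.$$
4. *The word length $|w|$ is the sum of a fixed set of coordinates of $\nu(w)$.*

*Proof.* For a free group use shear coordinates. Each vertex carries an ideal triangle. Each side $h$ has a coordinate $\zeta_h$ sending its ends to $0,\infty$ and the third vertex to $1$. The gluing is $\zeta_h\zeta_{\bar h}=-t_e$.

Follow the forward endpoint of a line in the coordinate $\eta=1/\zeta_h$, where $h$ is the side of entry. It obeys a recursion $\eta\mapsto\psi(-t_e\eta)$, with $\psi\in PGL(2,\mathbb Z)$ and $\psi(0)=0$ or $1$ according to the side of exit. For small $t$ this is a contraction, so endpoints lie in $\mathbb Z[[t]]$. Two endpoints differ by $\pm$ a unit where their lines separate. Each further step multiplies the difference by $\pm t_e$ times a unit. This proves the lemma for free groups. It also shows that every cross ratio of distinct limit points is $\pm$ a Laurent monomial times a unit.

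For a surface group, apply this to each pair of pants, using the theta graph. If the boundary multipliers are $m_1^2,m_2^2,m_3^2$, the shear parameters are $m_2m_3/m_1$ and its permutations.

For each boundary lift $h$ of a pair of pants, take a coordinate $\zeta_h$ sending its ends to $0,\infty$ and a third limit point of the pants group to $1$. Glue along the $i$-th curve by $\zeta_h\zeta_{\bar h}=-\tau_i$. For positive parameters these are Fenchel–Nielsen coordinates. Put
$$s=\prod s_i,\qquad m_i=s^2s_i,\qquad \tau_i=s^{M}s_i',$$
and let $t$ consist of all the $s_i$ and $s_i'$.

There are finitely many letters. So only finitely many coordinate changes within a pair of pants occur, and they are given by cross ratios of the above form. For large $M$, the factor $s^M$ clears their denominators. The same recursion then applies, each step contributing exactly one variable $s'_i$. ∎

Let $\Omega$ be the union of $\mathcal D$ and $P^*$, identified along a small ball as in (1).

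**Lemma 2.4.** *Given a compact set $Q\subset\Omega$ and a ball in $\Omega$, there is a compact set $Q'$ with the following property. Let $h$ be pluriharmonic or holomorphic near $Q'$, with $|h|\le1$ on $Q'$. If $|h|\le\epsilon$ on a subset of the ball of measure $\eta\le1$, then $|h|\le C\epsilon^{c/\log(2/\eta)}$ on $Q$.*

This is the Remez inequality for analytic functions [Br], followed by the three ball inequality along a chain of balls.

## 3. The complexity of the extremal set

We first show that extremal measures typically have zero entropy. We then improve this by playing two estimates against each other. One bounds the number of words for one parameter, and the other bounds the number of words for all parameters together.

### 3.1. Zero entropy

**Lemma 3.1.** *Almost everywhere $d\Phi\ne0$. This does not require $\Phi<1$.*

*Proof.* The function $\Phi$ is locally an infimum of functions bounded in $C^2$, so it is semiconcave. Suppose $d\Phi=0$ on a set of positive measure. Choose extremal currents $\mu_z$ measurably. Then $h_{\mu_z}-\Phi(z)$ vanishes at $z$ to a finite order $k\ge2$, with leading term $P_z$.

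Pass to a compact subset of positive measure on which $k$ is constant and $P_z$ is continuous. Near a density point $z_0$, points of this subset satisfy
$$\Phi(y')-\Phi(y)\le P_{z_0}(y'-y)+o(|y'-y|^k).$$
Choose such points $y_i=z_0+i\epsilon v+o(\epsilon)$ for $i=0,1,2$. Adding along $y_0\to y_2\to y_1\to y_0$ gives $(2^k+2(-1)^k)P_{z_0}(v)\ge0$ for every $v$. A nonzero homogeneous pluriharmonic polynomial changes sign, a contradiction. ∎

**Lemma 3.2.** *For almost every $z$, all extremal measures have zero entropy.*

*Proof.* By Alexandrov's theorem, assume $\Phi$ is twice differentiable at $z$, and that $d\Phi\neq0$. Comparing $h_{\mu'}$ with $\Phi$, every invariant probability measure $\mu'$ satisfies
$$\Big|\int(dr_z-r'd\Phi)\,d\mu'\Big|\le C\Big(\int\sigma_z\,d\mu'\Big)^{1/2}.\tag{3.1}$$
Hence $|d\ell_z(w)|\ge c|w|$ for long words of $\mathcal M_z$.

Suppose an ergodic extremal $\mu$ has entropy $h>0$. Fix a large $B$, put $M=Bn$, and let $n\to\infty$. Consider words $uwv$ with $|w|=n$ and $|u|=|v|=M$. A *rectangle* is a set of four such words $uwv,\ uwv',\ u'wv,\ u'wv'$, where $u,u'$ differ within $n$ letters of $w$, and so do $v,v'$.

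Use the Shannon–McMillan theorem to choose a set $\mathcal B$ of these words, of measure at least $1/2$. We require each word to have measure $e^{-h\cdot\text{length}+o(n)}$. We require the same of its subwords $w$, $uw$, $wv$, and of the extensions of $w$ by $n$ letters on one side.

In any half of $\mathcal B$, some $w$ gives a bipartite graph with $e^{2hM-o(n)}$ edges and at most $e^{hM+o(n)}$ vertices. By Cauchy–Schwarz it has $e^{4hM-o(n)}$ closed walks of length four. At most $e^{4hM-hn+o(n)}$ of these fail to be rectangles. So we can greedily choose disjoint rectangles covering half of $\mathcal B$. Weight each by the least measure of its words. The total weight is $e^{-o(n)}$.

Exchanging one diagonal of a rectangle for the other changes the Birkhoff sum of $dr_z-r'd\Phi$ by a covector of norm at least
$$cn|D|-C|D|\ge e^{-Cn}.$$
Keep a definite fraction of the weight for which one fixed component is this large. Direct each exchange so that this component is positive.

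Perform these exchanges on the frequencies of words of length $M$, with the weights divided by $3M$. The new frequencies are nonnegative and shift consistent, so they define a Markov measure $\mu'$. The right side of (3.1) is $O(e^{-cM})$. The left side is at least $e^{-Cn}-O(e^{-cM})$, with $C$ independent of $B$. For large $B$ this is a contradiction. ∎

### 3.2. Nearly extremal words

From now on, suppose Theorem 2.1 fails on a set $E\subset U$ of positive measure. To *shrink* $E$ is to pass to a subset of positive measure. We do this freely to make thresholds and countable choices uniform.

Let $N$ run over the powers of two. Let $Z_N(z)$ be the closure of the union of the periodic orbits on which $\sigma_z$ has total at most $e^{-AN}$ per period. Closing up recurrent orbits shows that $\mathcal M_z\subset Z_N(z)$. Fix $A$ so large that (2.3) gives (2.4) on $Z_N(z)$, for stems of length at most $3N$.

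Invariant measures on $Z_N(z)$ accumulate on extremal ones. Fix $\epsilon>0$, small in terms of the constants on $U$. By Lemmas 3.1 and 3.2, we may shrink $E$ into a ball $U_1$ so that the following holds. For large $N$, all $Z_N(z)$ with $z\in E$ lie in one subshift of finite type $\Sigma_1$, of entropy less than $\epsilon$. Moreover, for one real direction $v$, long stems $w$ in $\Sigma_1$ satisfy
$$c|w|\le\partial_v\arg D\le C|w|\quad\text{on }U_1.\tag{3.2}$$
The rotation angles of closed paths in $\Sigma_1$ vary at the same rate.

**Lemma 3.3.** *Suppose the sets $Z_N(z)$, $z\in E$, contain altogether at most $e^{\omega(N)}$ words of length $N$, where $\log N\le\omega(N)\le2\epsilon N$. Put $g=\lceil C_1\omega(N)\rceil$, with $C_1$ a large constant independent of $\epsilon$. For almost every $z\in E$ and large $N$, the function $p(m)=|\mathcal L_m(Z_N(z))|$ satisfies*
$$p(m+1)-p(m)\le p(3g+1)^2\qquad(m\le2N).$$

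*Proof.* Put $\delta=e^{-20\omega(N)}$. A cross ratio is determined, up to relative error $O(e^{-cN})\ll\delta$, by its stem and $N$ more letters on each side. For stems of length at most $3N$ there are at most $CN^2e^{10\omega(N)}$ such configurations. By (3.2), each has $|\cos\arg D|\le2\delta$ on a set of measure $O(\delta)$.

Borel–Cantelli and (2.4) now give $\mathrm{Re}\,D\ge\delta|D|$ on $Z_N(z)$, for stems of length between $g$ and $3N$.

The lemma is trivial for $m<2g$. Otherwise write each word of length $m+1$ as $uwv$, with $|w|=g$ and $|v|=g+1$, and choose a sequence containing it. Form a bipartite graph with these words as edges. The left vertex is $uw$, extended by $g$ letters on the left. The right vertex is $wv$, extended by $g$ letters on the right.

The two diagonals of a four-cycle would have cross ratios $D$ and $-D(1+O(e^{-cg}))$. This contradicts $\mathrm{Re}\,D\ge\delta|D|$. So two right vertices have at most one common neighbor. There are at most $p(m)$ left vertices and $p(3g+1)$ right vertices, and the bound follows. ∎

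**Lemma 3.4.** *Suppose $|\mathcal L_{2N}(Z_N(z))|\le e^{H(N)}$ on $E$, with $H\ge\log N$ nondecreasing. Then there is a family $\mathcal W_N$ of sets of words, with $\log|\mathcal W_N|\le CH(N)^2\log N$, such that each $z\in E$ has some $W\in\mathcal W_N$ with*
$$\mathcal L_N(Z_N(z))\subset W\subset\mathcal L_N(Z_{N/2}(z)).$$

*Proof.* Suppose the set $W'$ for $N/2$ is known, and fix a large constant $B$. Form the graph whose edges are the words of length $BN$ with all their subwords of length $N/2$ in $W'$. It has at most $V=2|W'|^{2B}$ edges and vertices. Thus $\log V\le C\min(H(N),\epsilon N)$.

On each edge, approximate $r_z-\Phi r'$ to within $O(e^{-cBN})$ by a polynomial of degree $O(N)$ in the real coordinates of $z$ and in $\Phi$. We treat $\Phi$ as an independent variable. Since $\epsilon$ is small and $B$ is large, the total error on $3V$ edges is less than $e^{-AN}$.

Let $W$ consist of the central $N$-subwords of the edges lying on a closed walk of length at most $1+2^{\lceil\log_2V\rceil}$ and weight at most $3e^{-AN}$. A periodic orbit defining $Z_N(z)$ contains a simple cycle through any of its edges. Since $\sigma_z\ge0$, this cycle passes the test. So both inclusions hold.

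To count the possible sets $W$, compute lightest walks of length at most $2^k$ between all pairs of vertices, by repeated doubling. Given the previous stage, each stage is decided by the signs of at most $V^4$ polynomials. So is the final test. In a fixed number of variables, these have at most $(VN)^C$ sign patterns [P-R]. There are $O(\log V)$ stages. Hence
$$\log|\mathcal W_N|\le\log|\mathcal W_{N/2}|+CH(N)^2.\qquad∎$$

### 3.3. Periodic blocks

**Lemma 3.5.** *Let $\gamma$ be a primitive closed path. Suppose a sequence of $\mathcal M_z$, not on the orbit of $\gamma$, contains $\gamma^k$. Then the rotation angle $\vartheta$ of $\gamma$ is within $C/k$ of $\pi\mathbb Z$.*

*Proof.* Recurrent points are dense in $\mathcal M_z$, so we may assume the periodic run is finite. Put the fixed points of $\gamma$ at $0,\infty$, and let $\zeta$ be its contracting multiplier. By (2.1), the sequence and its shift by $i$ periods have
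$$D=ab(1-\zeta^i)(1-\zeta^{-i})/(1-ab)^2 .$$
For large $k$ and $k/4\le i\le k/2$, this is small, and its argument is close to $\mathrm{const}\pm i\vartheta$. By (2.4), the numbers $c_i=\cos(\mathrm{const}\pm i\vartheta)$ are at least $-1/100$. So $c_i^2\le c_i+1/50$. If the conclusion failed, the means of $c_i$ and $c_i^2$ would be close to $0$ and $1/2$. ∎

Let $X_z$ be the closure of the union of the supports of the nonperiodic ergodic extremal measures.

**Proposition 3.6.** *After shrinking $E$, the following hold for $z\in E$ and large $n$.*

1. *The set $X_z$ is nonempty and has at most $\mathrm{pl}(n)$ special words of length $n$.*
2. *No word of $\mathcal L_n(X_z)$ has a period less than $\exp(\log^{1/4}n)$.*
3. *The set $\mathcal L_n(X_z)$ takes at most $e^{\mathrm{pl}(n)}$ values on $E$.*

*Proof.* Lemma 3.3 gives $H(N)\le2H(C\omega(N))+\log 3N$ for the best bound $H$. Lemma 3.4 allows $\omega(N)=CH(N)^2\log N$.

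Start with $\omega=2\epsilon N$. For small $\epsilon$ we obtain $H\le CN^{1/10}$. This allows $\omega=N^{1/4}$, which gives $H\le C\log N$. That in turn allows $\omega=C\log^3N$. A last use of Lemma 3.3 shows that $Z_N(z)$ has $\mathrm{pl}(N)$ special words of each length less than $2N$.

At most $e^{C\log^3m}$ closed paths of length $m$ occur as words. For each, the condition in Lemma 3.5 holds on a set of measure $O(1/k)$. Summing, we may assume that $k\le Ce^{C\log^3m}$ in that lemma. In particular, periodic orbits are isolated in $\mathcal M_z$. So $X_z$ contains none of them, and (2) follows.

If there are infinitely many periodic orbits in $\mathcal M_z$, they accumulate on an invariant set with no periodic orbit. Thus $X_z$ is nonempty whenever Theorem 2.1 fails at $z$. This proves (1).

Finally, view $W\in\mathcal W_N$ as the edge set of a graph, each word joining its prefix to its suffix. A *branch* is a maximal path with no branching at interior vertices. Apart from isolated cycles, there are $\mathrm{pl}(N)$ branches, and $\mathcal L_N(X_z)$ is a union of them. This proves (3). ∎

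## 4. Lengths along the extremal set

Since there are few possible sets of words, each is shared by many parameters. This forces all length functions to be proportional along $X_z$.

An *$n$-path* of $X_z$ is a path whose subwords of length $n$ all lie in $\mathcal L_n(X_z)$. Every word of $\mathcal L_n(X_z)$ has positive measure for some invariant measure. It therefore lies on a closed $n$-path of length at most $|\mathcal L_n(X_z)|\le n\,\mathrm{pl}(n)$.

**Proposition 4.1.** *After shrinking $E$, each $z\in E$ has a pluriharmonic function $\chi_z$ on $\Omega$, a number $\chi'_z$ and a vector $\nu_z$ with the following properties. For closed $n$-paths $\gamma$ of $X_z$,*
$$\frac{(\ell_y(\gamma),\ \ell'(\gamma),\ \nu(\gamma))}{|\gamma|}=(\chi_z(y),\ \chi'_z,\ \nu_z)+O(e^{-n/\mathrm{pl}(n)}).\tag{4.1}$$
*For words $w$ of $X_z$,*
$$\ell_y(w)=|w|\chi_z(y)+O(1),\qquad \nu(w)=|w|\nu_z+O(1).\tag{4.2}$$
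*The estimates are uniform in $z$ and locally uniform in $y\in\Omega$. Also $\chi_z(y)\ge\Phi(y)\chi'_z$ on $U$, with equality at $y=z$.*

*Proof.* By Proposition 3.6(3) and Borel–Cantelli, we may assume that the parameters $y$ with $\mathcal L_n(X_y)=\mathcal L_n(X_z)$ have measure at least $e^{-\mathrm{pl}(n)}$. At these parameters, every closed $n$-path satisfies $h_\gamma(y)=\Phi(y)+O(e^{-cn})$.

Lemma 2.4 then gives $h_\gamma-h_{\gamma'}=O(e^{-n/\mathrm{pl}(n)})$ on compact subsets of $\Omega$, for any two closed $n$-paths. Averaging $h_\gamma$ over tori in $P^*$ computes $\nu(\gamma)/\ell'(\gamma)$, and hence $|\gamma|/\ell'(\gamma)$, with the same accuracy. An $(n+1)$-path is an $n$-path, so these quantities converge. This gives (4.1) and the last assertion.

For (4.2), take an $n$-path of length at most $n^3$ and delete its loops. By (4.1), this changes the sum of $r_y-\chi_z(y)$ by $O(n^3e^{-n/\mathrm{pl}(n)})$. What remains has length at most $n^2\le(n/2)^3$, and is an $(n/2)$-path. Repeat. The errors are summable. The same argument applies to $\nu$. ∎

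## 5. Green's theorem and cylinder functions

We now show that long cylinder functions on $X_z$ are integer combinations of shorter ones. On a surface this is a consequence of train track splitting. Here it comes from the following inequality.

### 5.1. Monotone cycles

**Lemma 5.1.** *Let $a_1,\dots,a_k$ be distinct complex numbers, and likewise $b_1,\dots,b_k$, with cyclic indices and $k\geq2$. Suppose that among the pairs $(a_i,b_i)$ and $(a_{i+1},b_i)$ we have*
$$\mathrm{Re}\,(a-a')(b-b')>0\quad\text{whenever }a\ne a'\text{ and }b\ne b'.$$
*Put $[\varphi,\psi]=\sum_i\psi(b_i)(\varphi(a_{i+1})-\varphi(a_i))$, and write $[a,b]$ when $\varphi,\psi$ are the identity. Then*
$$|[\varphi,\psi]|\le Ck^4\,\mathrm{Lip}(\varphi)\,\mathrm{Lip}(\psi)\,|[a,b]|.$$

*Proof.* Label the side $[a_i,a_{i+1}]$ with the plane vector $\beta_i=\bar b_i$. Points $p,p'$ on sides $i\neq j$ satisfy $(p-p')\cdot(\beta_i-\beta_j)>0$, unless both are a common vertex. So the polygon is simple. Orient it positively. Then
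$$\mathrm{Im}[a,b]=\oint\beta^1da^2-\oint\beta^2da^1 .$$
The term $-\oint\beta^2da^1$ is the integral of $\beta^2_{\rm top}-\beta^2_{\rm bottom}$ over vertical chords of the polygon. This integrand is nonnegative. The first term is nonnegative in the same way, using horizontal chords.

Rotate the coordinates so that $a\mapsto a^1$ and $\beta\mapsto\beta^2$ shrink no distance between the given points by more than a factor $Ck^2$. We may then regard $\varphi$ as a function of $a^1$ and $\psi$ as a function of $\beta^2$, losing this factor in each Lipschitz constant. Now $[\varphi,\psi]=\oint\psi(\beta^2)\varphi'(a^1)\,da^1$. Integration over vertical chords gives the bound. ∎

### 5.2. Shortening cylinders

By Fubini's theorem, replace $E$ by a subset of positive length of a segment $I\subset U_1$ parallel to $v$. Fix a power $\Lambda=\Lambda(n)$ of $\log n$ that exceeds all the quantities $\mathrm{pl}$ in Propositions 3.6 and 4.1, up to length $n^2$. Put
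$$\eta_n=e^{-\Lambda^2},\qquad \kappa_n=1/(n\Lambda^2).$$
Let $G$ be any integer with $\Lambda^3\le G\le\mathrm{pl}(n)$, and let $B$ be a large constant.

**Proposition 5.2.** *Let $Y=X_z\cup X_{z'}$, where $z,z'\in E$ have the same words of length $n-1$ (possibly $z=z'$). Put $\chi=\chi_z(z)$. Let $y_\pm\in I$ be within $O(1/n)$ of $z$, with $\eta_n\le|y_+-y_-|\le\kappa_n$, and put $\delta=n|y_+-y_-|$. Suppose that any $Bn$ consecutive values of $\sigma_{y_\pm}$ along $Y$ have sum at most*
$$\tau=n^{-c_0}\delta e^{-n\chi},$$
*for a fixed $c_0>0$.*

*Then, for large $n$ and each $e\in\mathcal L_n(Y)$, the cylinder function $1_e$ equals on $Y$ an integer combination of translated cylinder functions of length $n-G$. The coefficients have absolute sum at most $\Lambda^3$. The cylinders lie within $10\Lambda G$ letters of $e$.*

*Proof.* **Step 1: a bipartite graph.** Place $e$ at positions $[0,n)$, and put $R_0=10\Lambda G$. Extend $e[R_0,n-R_0)$ to the left in all possible ways, by at most $3R_0$ letters.

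At most $\Lambda$ of these extensions are left special. Indeed, the prefix of length $\lceil n/2\rceil$ of such an extension is left special in $X_z$. Two different extensions with the same prefix would give a word of length at least $n/4$ with period at most $3R_0$. This is excluded by Proposition 3.6(2). The same holds on the right.

So we can choose $R\in[G,R_0]$ with no left branching within $G$ of position $-R$, and no right branching within $G$ of position $n+R$. Put $w=e[R,n-R)$.

Form a bipartite graph whose edges are the words of $Y$ on $[-R+G,n+R-G)$ that have $w$ in its place. The vertices of an edge are its restrictions to $[-R+G,n-R)$ and $[R,n+R-G)$. These have length $n-G$, and there are $O(\Lambda)$ of them.

It suffices to show that $1_e$ has zero alternating sum on every cycle. For then it is a sum of integer functions of the two vertices, each bounded by $O(\Lambda)$.

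**Step 2: slacks.** Choose a past in $Y$ for each left vertex and a future in $Y$ for each right vertex. Any past and future can be joined across $w$. Let $S_\pm\ge0$ be the window sums of $\sigma_{y_\pm}$ on the resulting sequence.

Each vertex extends outward in only one way for $2G$ letters. So the sequence attached to an edge arises from sequences of $Y$ by two splices along blocks of length at least $n+G$. By (2.3) and (4.2), it has $S_\pm\le C\tau$.

Normalize the endpoints as $q a$ and $1/b$, where $a$ depends on the past and $b$ on the future. Here $a,b=O(1)$ and $|q|\asymp e^{-(n-2R)\chi}$. The argument of $q$ moves along $I$ with speed comparable to $n$, and $q'/q=O(n)$. The logarithmic derivatives of the differences $\Delta a,\Delta b$ are $O(R)$. Up to an error $o(\tau)$, we may replace $D$ in (2.3) by $q\,\Delta a\,\Delta b$. On joined sequences, $1_e=\varphi(a)\psi(b)$, where $\varphi$ and $\psi$ are indicator functions with Lipschitz constants $O(e^{R\chi})$.

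**Step 3: a monotone cycle.** Call a cycle of pasts and futures *nontrivial* if $1_e$ has nonzero alternating sum on it. Let its *cost* be the sum of $S_++S_-$ over its edges. Suppose the graph has a nontrivial simple cycle. It has length $k=O(\Lambda)$ and cost $O(k\tau)$.

Let $y_0$ be the midpoint of $y_\pm$. Suppose two disjoint edges $f,f'$ of the cycle have $\mathrm{Re}\,D(y_0)\le0$. Since $\arg D$ moves monotonically, $\mathrm{Re}\,D\le-c\delta|D|$ at one of $y_\pm$. By (2.3), $|D|=O(k\tau/\delta)$.

This bound has two consequences. First, $|D|=o(e^{-n\chi})$, so the four-cycle formed by $f,f'$ and their two splices is trivial. Second,
$$\mathrm{Re}\,D(y_+)+\mathrm{Re}\,D(y_-)\le C\delta^2|D|=O(k\delta\tau).$$
So the two splices together cost at most $O(k\delta\tau)+o(\tau)$ more than $f$ and $f'$.

If $f,f'$ have the same sign in the cycle, replacing them by the splices splits it into two shorter cycles. One of these is nontrivial.

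If they have opposite signs, write the cycle as $fPf'P'$. Either splice cuts it into a cycle containing $P$ and a cycle containing $P'$. Say the one containing $P$ is nontrivial. It can be formed from $f$ and one splice, or from $f'$ and the other splice. These two versions differ by the trivial four-cycle, so both are nontrivial. Take the cheaper one.

In both cases we obtain a shorter nontrivial cycle, and the cost has grown by at most $O(k\delta\tau)+o(\tau)$. Since $k\delta=o(1)$, repetition keeps the cost $O(k\tau)$. We end with a nontrivial simple cycle satisfying the hypothesis of Lemma 5.1 at $y_0$, once the phase of $q(y_0)$ is absorbed into $b$.

**Step 4: the contradiction.** For this cycle put $V(y)=q(y)[a_y,b_y]$. Lemma 5.1, applied to $\varphi,\psi$, gives
$$|V(y_0)|\ge ck^{-4}e^{-n\chi}.$$
The changes in $a$ and $b$ from $y_0$ to $y_\pm$ are Lipschitz functions of $a$ and $b$, with constant $O(R\delta/n)$. So the same lemma shows that $[a,b]$ changes by a factor $1+o(\delta)$. Thus the arguments of $V(y_+)$ and $V(y_-)$ differ by an amount comparable to $\delta$.

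By (2.3), $2\,\mathrm{Re}\,V(y_\pm)$ is the alternating sum of $S_\pm$, up to sign and an error $o(k\tau)$. It is therefore $O(k\tau)$. Hence
$$|V(y_0)|=O(k\tau/\delta)=O(kn^{-c_0}e^{-n\chi}),$$
a contradiction. ∎

**Lemma 5.3.** *For each $n$, partition $E$ into at most $e^{\Lambda}$ measurable cells. For almost every $z$ and large $n$, the cell of $z$ contains a point $y$ with $\eta_n\le|y-z|\le\kappa_n$.*

*Proof.* Within an interval of length $\kappa_n$, the exceptional points of one cell have diameter at most $\eta_n$. The total exceptional measure is $O(e^\Lambda\eta_n/\kappa_n)$, which is summable. ∎

**Corollary 5.4.** *After shrinking $E$, the conclusion of Proposition 5.2 holds for $Y=X_z$, for all $z\in E$ and all large $n$.*

*Proof.* Partition $E$ according to $\mathcal L_{n^2}(X_z)$, and take $y_\pm=z,y$ as in Lemma 5.3. Both $\sigma_z$ and $\sigma_y$ are $O(e^{-cn^2})$ on $X_z$. ∎

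## 6. Extremal currents are closed geodesics

Corollary 5.4 lets us compare the sets $X_z$ through a fixed finite dimensional space of weights. We show by integrality that nearby parameters have the same weights, and then finish the proof.

### 6.1. Weights

A *weight of level $m$* is a real function on $\mathcal L_m(X_z)$ whose sums over the left and the right extensions of each word of length $m-1$ agree. It restricts to lower levels by summation. Its total mass is denoted $j(1)$.

Fix a level $n_0$ beyond the threshold in Corollary 5.4. The images in level $n_0$ of the weights of level $m$ decrease with $m$. They stabilize to a rational subspace $J$. Shrink $E$ so that $J$, and the level at which it is reached, do not depend on $z$.

By Corollary 5.4, a weight of level $m$ is determined up to level $m-\mathrm{pl}(m)$ by its restriction to level $n_0$, through integer formulas. So each $j\in J$ extends uniquely to a consistent system $\alpha^z_j$ of weights of all levels. This system is integral if $j$ is, and every invariant measure on $X_z$ is of this form.

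Using $G=\Lambda^3$, the values of $\alpha_j^z$ at level $m$ are at most $e^{o(m/\Lambda)}$. So $\alpha_j^z$ pairs with Hölder functions. A weight of level $m$ is a combination of closed $m$-paths, with total coefficient at most a polynomial in $m$ times its largest value. Hence (4.1) gives
$$\langle\alpha^z_j,r_y\rangle=j(1)\chi_z(y).\tag{6.1}$$

Say that $z,z'$ lie in the same *cell of level $n$* if $\alpha_j^z=\alpha_j^{z'}$ on all words of length $n$, for all $j$. Here weights are extended by zero. In that case $\mathcal L_n(X_z)=\mathcal L_n(X_{z'})$. The cell is determined by $\mathcal L_{2n}(X_z)$, so Lemma 5.3 applies to these cells.

### 6.2. Integrality

The natural bound in the next proposition is $n^{-1}e^{-n\chi_z}$. The point is the extra power of $n$.

**Proposition 6.1.** *There is $c_1>0$ with the following property. If $n$ is large and $z,z'$ lie in the same cell of level $n-1$, then on $U$*
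$$|\chi_z-\chi_{z'}|\le n^{-1-c_1}e^{-n\chi_z}.$$

*Proof.* We may assume that $n$ is the first level at which the cells differ. If they never differ, (6.1) gives $\chi_z=\chi_{z'}$. Put $\beta_j=\alpha_j^z-\alpha_j^{z'}$.

Choose a preferred predecessor and successor for each letter. Using them, extend each word $w$ to a sequence $\hat w$. Let $w^\circ$ be $w$ without its first and last letters, and put $D_w=D(\hat w,\widehat{w^\circ})$. The two splices are the extensions of $w$ with one end letter removed. Define
$$F_j=\sum_{|w|\ge n}\beta_j(w)\log(1+D_w).$$
Telescope $r_y$ over intervals of increasing length, and use that $\beta_j$ vanishes below level $n$. With (6.1), this gives
$$j(1)(\chi_z-\chi_{z'})=-2\,\mathrm{Re}\,F_j .$$
The series converges on compact subsets of $\Omega$ and on $P$, and it vanishes at $t=0$. Therefore $F=F_j/j(1)$ is independent of $j$, as long as $j(1)\neq0$.

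Some $\beta_j$ is nonzero at level $n$ and has zero marginals there. So there is a word $w_*$ of length $n$ in its support whose end letters are both nonpreferred. Put $D_*=D_{w_*}$. By (2.2) and (4.2), $|D_*|\asymp e^{-n\chi_z}$. Every $w$ in the sum contains a word of length $n-1$ common to $X_z$ and $X_{z'}$. Hence
$$|D_w/D_*|\le Ce^{-c(|w|-n)}.\tag{6.2}$$
Also, by Lemma 2.3 and (4.2), one fixed monomial $t^{\mathbf a}$ makes every $t^{\mathbf a}D_w/D_*$ a power series over $\mathbb Z$.

We now compute $F$ with two choices of $j$.

*First choice.* The graph with edge set $\mathcal L_{n-1}(X_z)$ has at least $n$ edges and $\mathrm{pl}(n)$ branches. So it has a simple cycle of length at least $n/\mathrm{pl}(n)$. Let $j$ be the weight of this cycle, restricted to level $n_0$.

Both $\alpha_j^z$ and $\alpha_j^{z'}$ agree with the cycle at a level $n-\mathrm{pl}(n)$. Their values there are at most $\mathrm{pl}(n)$, by the count of extensions in Step 1 of Proposition 5.2. By Corollary 5.4, their values at level $m\ge n$ are at most $\mathrm{pl}(n)e^{o(m-n)}$.

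A word with $\beta_j(w)\ne0$ must contain a right special word of length $n-2$. There are at most $(m-n+3)^2\mathrm{pl}(m)$ such words of length $m$. With (6.2), we get
$$|F/D_*|\le\mathrm{pl}(n)/n\tag{6.3}$$
on compact subsets of $\Omega$.

*Second choice.* Take a fixed integral $j$ with $j(1)=d\neq0$. Each $D_w$ vanishes at $t=0$ to order at least $n-C$. So the Taylor coefficients of $t^{\mathbf a}F/D_*$ of degree less than $n/2$ lie in $d^{-1}\mathbb Z$.

By (6.3) on the distinguished boundary of $P$ and Cauchy's estimates, the coefficients of degree less than $c\log n$ are smaller than $1/|d|$. They therefore vanish. Thus $|F/D_*|\le n^{-1-c}$ on a fixed ball in $P^*$. Lemma 2.4 and (6.3) carry this bound to $U$, with a smaller $c$. ∎

**Proposition 6.2.** *Let $n$ be large. Suppose $z,z',y_+,y_-$ lie in one cell of level $n-1$, and in an interval of length $l=O(1/n)$. Suppose*
$$\max(\eta_n,\,n^{-c_1/2}l)\le|y_+-y_-|\le\kappa_n .$$
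*Then $z$ and $z'$ lie in the same cell of level $n$.*

*Proof.* Put $\Delta_z(y)=\chi_z(y)-\Phi(y)\chi_z'\ge0$. Let $y$ be either of $y_\pm$, and let $f=\chi_z-\chi_y$. Since $\Delta_z(z)=\Delta_y(y)=0$,
$$\frac{\Delta_z(y)}{\Phi(y)}+\frac{\Delta_y(z)}{\Phi(z)}=\frac{f(y)}{\Phi(y)}-\frac{f(z)}{\Phi(z)} .$$
Apply Proposition 6.1 and gradient estimates on balls of radius $1/n$. With $\chi=\chi_z(z)$, we obtain
$$\Delta_z(y)\le C\,l\,n^{-c_1}e^{-n\chi}.$$
The same bound holds with $z'$ in place of $z$.

Each word of length $n\Lambda^2$ in $X_z$ lies on a closed $(n\Lambda^2)$-path of length at most $n\,\mathrm{pl}(n)$. By (4.1) and $\sigma_y\ge0$, any $Bn$ consecutive values of $\sigma_y$ along $X_z$ have sum at most
$$n\,\mathrm{pl}(n)\,\Delta_z(y)+O(e^{-3n\chi})\le n^{-c_1/3}\,\delta\,e^{-n\chi},\qquad \delta=n|y_+-y_-|.$$
The same holds along $X_{z'}$.

So Proposition 5.2 applies to $X_z\cup X_{z'}$. On this union, cylinder functions of length $n$ are combinations of shorter ones. Since $\alpha_j^z$ and $\alpha_j^{z'}$ agree on the shorter ones, they agree at level $n$. ∎

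### 6.3. Proof of Theorem 2.1

Choose $z\in E$ that satisfies Lemma 5.3 and is a density point of each of its cells. Write $P_n$ for its cell of level $n$. Fix a large level $n_1$ and a large constant $C_2$. Let $I_N$ be the interval of radius $C_2/N$ about $z$, where $N$ is now any large integer.

We claim that
$$P_{n_1}\cap I_N\subset P_N .\tag{6.4}$$
Suppose inductively that $P_{n_1}\cap I_N\subset P_{n-1}$, where $n\le N$. Let $z'\in P_{n_1}\cap I_N$. There are three cases.

- If $\eta_n\le|z'-z|\le\kappa_n$, take $y_\pm=z,z'$.
- If $|z'-z|<\eta_n$, take $y_\pm=z,y$, with $y\in P_n$ given by Lemma 5.3.
- If $|z'-z|>\kappa_n$, then $\kappa_n<C_2/N$. By density, $P_{n_1}\cap I_N$ contains a point $y$ with $\kappa_n/2\le|y-z|\le\kappa_n$. Take $y_\pm=z,y$.

In each case Proposition 6.2 gives $z'\in P_n$. This proves (6.4). Hence $P_N$ fills a proportion of $I_N$ that tends to $1$.

Now take a recurrent point of $X_z$ and a close return of it. Since $X_z$ has no periodic orbit, their stem is finite. Its length $m$ can be taken arbitrarily large. Let $D(y)$ be their cross ratio, and put $N=2m$.

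For $y\in P_N$, the set $X_y$ contains sequences agreeing with these two on the stem and on $\lfloor m/2\rfloor$ further letters on each side. By (2.4), $\mathrm{Re}\,D(y)\ge-o(1)|D(y)|$.

But by (3.2), for large $C_2$, the argument of $D$ makes a full turn on $I_N$, with speed comparable to $N$. So this inequality fails on a definite proportion of $I_N$. This contradiction proves Theorem 2.1. ∎

### 6.4. Proof of Theorems 1.1 and 1.2

Suppose the conclusion of Theorem 2.1 holds at $(z,\ell')$, and that no extremal closed geodesic has rotation angle in $\pi\mathbb Z$ at $z$. There are countably many closed geodesics, so the second condition excludes only a null set of $z$.

We claim that, for all nearby data, these geodesics carry every extremal current. Otherwise, take data converging to $(z,\ell')$ that have other ergodic extremal measures. These measures lie on one $\Sigma$, by Lemma 2.2, and they accumulate on measures carried by our geodesics. Along a subsequence, their supports therefore contain blocks $\gamma^k$, with $\gamma$ one of these geodesics and $k\to\infty$. Lemma 3.5 then puts the angle of $\gamma$ at $z$ in $\pi\mathbb Z$, a contradiction.

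So the two conditions define an open set, which has full measure. This proves Theorem 1.2.

For Theorem 1.1, the same openness holds in both variables. On $\{K>1\}$, fix the target and apply Theorem 2.1 with the infimum. On $\{K<1\}$, fix the domain, vary the target, and apply it with the supremum. The set $\{K=1\}$ is null by Lemma 3.1, since a Lipschitz function has zero derivative almost everywhere on a level set. Fubini's theorem completes the proof. ∎

## References

[B-H-N-V] A. Benda, J. Hummel, K. Noble and P. Velicheti. *Certifying the maximal stretch ratio for a pair of convex cocompact Fuchsian free group representations.* arXiv:2612.02643.

[B+] V. Berthé, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer and G. Rindone. *Acyclic, connected and tree sets.* Monatsh. Math. 176 (2015).

[Bou] T. Bousch. *Le poisson n'a pas d'arêtes.* Ann. Inst. H. Poincaré Probab. Statist. 36 (2000).

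[Br] A. Brudnyi. *Local inequalities for plurisubharmonic functions.* Ann. of Math. 149 (1999).

[C-K] R. Canary and D. Kim. *Extremal entropy for products of Fuchsian representations.* arXiv:2609.10325.

[Coh] A. Cohen. *A Sylvester–Gallai result for concurrent lines in the complex plane.* arXiv:2007.03601.

[Con] G. Contreras. *Ground states are generically a periodic orbit.* Invent. Math. 205 (2016).

[D-G-K] J. Danciger, F. Guéritaud and F. Kassel. *Limit cones of multi-Fuchsian representations.* arXiv:2512.04684.

[D-U1] G. Daskalopoulos and K. Uhlenbeck. *Transverse measures and best Lipschitz and least gradient maps.* J. Differential Geom. 127 (2024).

[D-U2] G. Daskalopoulos and K. Uhlenbeck. *Best Lipschitz maps and earthquakes.* arXiv:2410.08296.

[G-S-Z] R. Gao, W. Shen and R. Zhang. *Typicality of periodic optimization over an expanding circle map.* arXiv:2501.10949.

[Gu-K] F. Guéritaud and F. Kassel. *Maximally stretched laminations on geometrically finite hyperbolic manifolds.* Geom. Topol. 21 (2017).

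[Gus] D. Gusfield. *Sensitivity analysis for combinatorial optimization.* Thesis, University of California, Berkeley (1980).

[H-K-L] Z. Hao, I. Koval and Z. Li. *Prevalence of the periodicity of maximizing measures.* arXiv:2611.34744.

[H-O] B. Hunt and E. Ott. *Optimal periodic orbits of chaotic systems.* Phys. Rev. Lett. 76 (1996).

[I-N] Y. Ihara and H. Nakamura. *On deformation of maximally degenerate stable marked curves and Oda's problem.* J. Reine Angew. Math. 487 (1997).

[Jen] O. Jenkinson. *Ergodic optimization in dynamical systems.* Ergodic Theory Dynam. Systems 39 (2019).

[P-R] R. Pollack and M.-F. Roy. *On the number of cells defined by a set of polynomials.* C. R. Acad. Sci. Paris 316 (1993).

[Thu] W. Thurston. *Minimal stretch maps between hyperbolic surfaces.* arXiv:math/9801039.
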